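\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts}

\begin{document}

\title{Exact vacuum and thermal currents around cylindrical black holes \\
and their universal near-horizon behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The current density of a charged scalar field is studied in static spacetimes
with a nondegenerate horizon and toroidally compact dimensions, for any
temperature $T$, number of dimensions and enclosed magnetic fluxes. The sign
of the current is fixed by the flux alone, and its magnitude is an increasing
convex function of $T$. Near the horizon the current equals $j_{H}\,s\coth
(s\eta )$ up to a relative error $O(1/\eta )$, uniformly in $T\geq 0$. Here $s$
is the temperature in units of the Hawking temperature, $\eta $ is the
logarithm of the inverse distance to the horizon, and $j_{H}$ is the horizon
value of the Hartle-Hawking current. For cylindrical black holes an exact,
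exponentially convergent series is obtained for the current in the whole
exterior. It shows that the Rindler and anti-de Sitter approximations used
previously have the correct radial dependence but not the correct amplitudes.
For a minimally coupled field the Rindler amplitude is too large for every
horizon radius, and for large black holes both amplitudes are too large by
exponential factors.
\end{abstract}

\bigskip

\section{Introduction}

A charged quantum field on a space with compact dimensions carries an
equilibrium current when the phases in its periodicity conditions break the
reflection symmetry of the momentum spectrum. This Aharonov-Bohm effect has
been studied in locally Minkowski \cite{Beze13} and anti-de Sitter (AdS)
\cite{Beze15} spacetimes and on curved tubes \cite{Saha24b} (see \cite{Saha24}
for a review). In the presence of a horizon there are several natural states
in which to evaluate it.

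Kotanjyan, Saharian and Setare \cite{Kota22} found the current in the
Fulling-Rindler (FR) vacuum of a partially compactified Rindler spacetime and
showed that it tends to zero at the horizon. They applied this result to
cylindrical black holes \cite{Lemo95,Awad03}, replacing the metric by the
Rindler metric near the horizon and by the AdS metric far from it. The same
near-horizon replacement has recently been used for the field squared and the
energy-momentum tensor \cite{Saha26}. In the exact black hole geometry, the
field squared of a neutral scalar is known numerically in four dimensions
\cite{Morl18} and from the method of images in three \cite{Lifs94,Shir94}.
Currents have also been computed around charged spherical black holes
\cite{Bree26}, where they are driven by the electric field. To our knowledge,
the flux-induced current has not been obtained in the exact geometry of a
cylindrical black hole of general dimension.

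This current is generated by paths that wind around the compact dimensions.
Such paths need not stay close to the observation point, so a local
approximation of the metric does not by itself give an approximation of the
current. Here we work with the exact metric, for a class of backgrounds that
contains both Rindler spacetime and cylindrical black holes, and at arbitrary
temperature. The formula of \cite{Kota22} is the flat, zero-temperature case.
For the whole class we determine the sign of the current, prove its
monotonicity in the temperature, mass and phases, and establish the
near-horizon law (\ref{law}). The latter gives both the rate at which the
vacuum current vanishes and the coefficient. For cylindrical black holes we
obtain the series (\ref{jbh}), valid at all radii, and use it to test the two
approximations of \cite{Kota22}.

Several ingredients have precedents. The dominance of the static mode on the
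horizon in the Hartle-Hawking state was used by Candelas \cite{Cand80}. A
factor equal to the ratio of the temperature to the Hawking temperature was
found in the horizon singularities of thermal two-point functions in
\cite{Akhm21,Anem21}. Euclidean thermal Rindler space is a cone, so the flat
problem at nonzero temperature is equivalent to that of the axial current of a
compactified cosmic string \cite{Brag15}. The radial eigenvalue problem that
appears for black holes is familiar from holographic glueball spectra
\cite{Witt98,Csak99}.

Section \ref{sec:Modes} specifies the backgrounds and the radial operators. A
heat kernel representation of the Hadamard function is derived in Section
\ref{sec:Hadam}. The current and the application to black holes are treated in
Section \ref{sec:Current}, and Section \ref{sec:Conc} collects the
conclusions. Appendix \ref{sec:AppA} contains the proof of the near-horizon
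law, and Appendix \ref{sec:AppB} the estimates for the radial spectrum.

\section{Scalar field modes outside a horizon with compact dimensions}

\label{sec:Modes}

Consider the $(D+1)$-dimensional line element, $D\geq 2$,
\begin{equation}
ds^{2}=b^{2}(y)\Big[h^{2}(y)dt^{2}-dy^{2}-\sum_{i=2}^{D}(dx^{i})^{2}\Big],
\qquad 0<y<y_{\infty }\leq \infty ,  \label{ds2}
\end{equation}
with smooth positive $b$ and $h$. The coordinates $\mathbf{x}=(\mathbf{x}_{p},
\mathbf{x}_{q})$ cover $R^{p}\times (S^{1})^{q}$, where $p+q=D-1$. The circles
have lengths $L_{i}$, $i=p+2,\ldots ,D$, with product $V_{q}$. We make two
geometrical assumptions.

\begin{itemize}
\item[(i)] The surface $y=0$ is a regular nondegenerate horizon: $b$ and $h/y$
extend to smooth, even, positive functions near $y=0$. We normalize $b(0)=1$.
The surface gravity is $\kappa =h^{\prime }(0)$ and the Hawking temperature is
$T_{H}=\kappa /2\pi $.

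\item[(ii)] Outside any neighborhood of the horizon, $h$ is bounded away from
zero.
\end{itemize}

Rindler spacetime has $b=1$ and $h=y$. Cylindrical black holes are brought to
the form (\ref{ds2}) in Section \ref{sec:BH}.

The field has charge $e$, mass $m$ and curvature coupling $\zeta $, and obeys
\begin{equation}
(\nabla _{\mu }\nabla ^{\mu }+m^{2}+\zeta R)\varphi =0,\qquad \varphi (t,y,
\mathbf{x}+L_{i}\mathbf{e}_{i})=e^{i\alpha _{i}}\varphi (t,y,\mathbf{x}).
\label{Feq}
\end{equation}
A constant vector potential has been gauged away, so that $\alpha _{i}$
includes the flux term $eA_{i}L_{i}$ (this phase is called $\tilde{\alpha}_{i}$
in \cite{Kota22}). The compact momenta are $k_{i}=(2\pi n_{i}+\alpha
_{i})/L_{i}$. We study the current along a fixed compact direction $x^{l}$.
For $\sin \alpha _{l}=0$ it vanishes by reflection symmetry, so we take $\sin
\alpha _{l}\neq 0$. Then $k^{2}=|\mathbf{k}|^{2}$ is bounded away from zero.

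Choose a reference point $y_{1}\in (0,y_{\infty })$ and define
\begin{equation}
\eta =\kappa \int_{y}^{y_{1}}\frac{dy^{\prime }}{h(y^{\prime })},\qquad P=
\frac{h^{2}}{\kappa ^{2}},\qquad U=b^{2}(m^{2}+\zeta R)+\frac{
[h\,(b^{(D-1)/2})^{\prime }]^{\prime }}{h\,b^{(D-1)/2}}.  \label{etaPU}
\end{equation}
The horizon is at $\eta =+\infty $, with $\eta =\ln (y_{1}/y)+O(1)$.
Assumptions (i) and (ii) give, for some constant $C$,
\begin{equation}
P\leq Ce^{-2\eta },\quad |U|\leq C\quad (\eta \geq 0),\qquad 1/P\leq C\quad
(\eta \leq 0).  \label{PUb}
\end{equation}
For modes $\varphi =b^{(1-D)/2}e^{i\mathbf{k}\cdot \mathbf{x}\mp i\omega
t}\psi (\eta )$ the field equation becomes
\begin{equation}
\mathcal{A}_{k}\psi \equiv \left[ -\partial _{\eta }^{2}+P(k^{2}+U)\right]
\psi =(\omega /\kappa )^{2}\psi ,  \label{Ak}
\end{equation}
and the radial measure in the Klein-Gordon product is $d\eta /\kappa $. Our
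last assumption is classical stability:

\begin{itemize}
\item[(iii)] $\mathcal{A}_{0}\geq 0$ on smooth functions of compact support.
\end{itemize}

It will be useful to treat $-k^{2}$, rather than $\omega ^{2}$, as the
spectral parameter. For an imaginary frequency $\omega =i\kappa \sigma $,
$\sigma \geq 0$, this leads to the nonnegative operator
\begin{equation}
H_{\sigma }=P^{-1}\left( -\partial _{\eta }^{2}+\sigma ^{2}\right) +U\quad
\text{in}\quad \mathcal{H}=L^{2}(P\,d\eta ).  \label{Hs}
\end{equation}
For both $\mathcal{A}_{k}$ and $H_{\sigma }$ we take the Friedrichs extension,
which is the limit of Dirichlet problems on expanding compact intervals. It
selects the bounded solution at the horizon and the faster decaying solution
at an AdS boundary.

\section{Hadamard function}

\label{sec:Hadam}

Let the field be in equilibrium with respect to $\partial _{t}$, at zero
chemical potential and temperature
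\begin{equation}
T=sT_{H},\qquad s\geq 0.
\end{equation}
The values $s=0$ and $s=1$ give the Boulware and Hartle-Hawking states. In
Rindler spacetime these are the FR and Minkowski vacua. With $\Omega =\kappa
\mathcal{A}_{k}^{1/2}$, the mode sum for $G(x,x^{\prime })=\langle \{\varphi
(x),\varphi ^{\dagger }(x^{\prime })\}\rangle _{T}$ is
\begin{equation}
G(x,x^{\prime })=\frac{(bb^{\prime })^{\frac{1-D}{2}}}{V_{q}}\sum_{\mathbf{n}
_{q}}\int \frac{d\mathbf{k}_{p}}{(2\pi )^{p}}e^{i\mathbf{k}\cdot \Delta
\mathbf{x}}\left[ \frac{\kappa }{\Omega }\coth \frac{\Omega }{2T}\cos (\Omega
\Delta t)\right] (\eta ,\eta ^{\prime }).  \label{G1}
\end{equation}
In this section $b^{\prime }$ means $b(y^{\prime })$, and the bracket denotes
the integral kernel in $L^{2}(d\eta )$.

At $\Delta t=0$ we use the partial fraction expansion
\begin{equation}
\frac{\kappa }{\Omega }\coth \frac{\Omega }{2T}=\frac{s}{\pi }\sum_{n=-\infty
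}^{\infty }\frac{1}{\mathcal{A}_{k}+\sigma _{n}^{2}},\qquad \sigma _{n}=|n|s.
\label{Mats}
\end{equation}
Here and below, for $s=0$ the operation $s\sum_{n}$ is to be read as
$2\int_{0}^{\infty }d\sigma $. Since $\mathcal{A}_{k}+\sigma ^{2}=P(H_{\sigma
}+k^{2})$, the kernel of $(\mathcal{A}_{k}+\sigma ^{2})^{-1}$ in $L^{2}(d\eta
)$ and that of $(H_{\sigma }+k^{2})^{-1}$ in $\mathcal{H}$ are the same Green
function. Hence
\begin{equation}
(\mathcal{A}_{k}+\sigma ^{2})^{-1}(\eta ,\eta ^{\prime })=\int_{0}^{\infty
}dv\,e^{-k^{2}v}\mathcal{K}_{\sigma }(v;\eta ,\eta ^{\prime }),
\end{equation}
where $\mathcal{K}_{\sigma }$ is the kernel of $e^{-vH_{\sigma }}$ in
$\mathcal{H}$. The momentum dependence is now Gaussian. Integration over
$\mathbf{k}_{p}$ and Poisson summation over $\mathbf{n}_{q}$ give
\begin{equation}
G|_{\Delta t=0}=\frac{s}{\pi }(bb^{\prime })^{\frac{1-D}{2}}\sum_{n}
\int_{0}^{\infty }dv\,\frac{\mathcal{K}_{\sigma _{n}}(v;\eta ,\eta ^{\prime })
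}{(4\pi v)^{(D-1)/2}}\sum_{\mathbf{n}_{q}}e^{-i\mathbf{n}_{q}\cdot
\boldsymbol{\alpha }-|\Delta \mathbf{x}+\mathbf{L}_{\mathbf{n}}|^{2}/4v},
\label{G2}
\end{equation}
with $\mathbf{L}_{\mathbf{n}}=\sum_{i}n_{i}L_{i}\mathbf{e}_{i}$.

The term $\mathbf{n}_{q}=0$ belongs to the uncompactified spacetime. It
contains the whole short-distance singularity and is the only term that needs
renormalization. Its renormalized current is zero by charge conjugation
symmetry.

\section{Current density}

\label{sec:Current}

\subsection{General expression}

The current is $\langle j_{\mu }\rangle _{T}=\frac{ie}{2}\lim_{x^{\prime
}\rightarrow x}(\partial _{\mu }-\partial _{\mu }^{\prime })G(x,x^{\prime })$.
The function (\ref{G1}) is even in $\Delta t$ and $\Delta \mathbf{x}_{p}$ and
symmetric in $\eta ,\eta ^{\prime }$, so only the compact components survive.
We denote the physical (orthonormal) component along $x^{l}$ by $j_{T}=b\langle
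j^{l}\rangle _{T}$. Differentiating (\ref{G2}), we find
\begin{equation}
j_{T}=\frac{s}{2\pi b^{D}}\sum_{n=-\infty }^{\infty }Y(\sigma _{n},\eta
),\qquad Y(\sigma ,\eta )=\int_{0}^{\infty }dv\,W(v)\mathcal{K}_{\sigma
}(v;\eta ,\eta ),  \label{jgen}
\end{equation}
where
\begin{equation}
W(v)=\frac{eL_{l}}{v(4\pi v)^{(D-1)/2}}\sum_{\mathbf{n}_{q}}n_{l}\sin (
\mathbf{n}_{q}\cdot \boldsymbol{\alpha })e^{-\mathbf{L}_{\mathbf{n}}^{2}/4v}=
\frac{2e}{V_{q}(4\pi v)^{p/2}}\sum_{\mathbf{n}_{q}}k_{l}e^{-\mathbf{k}
_{q}^{2}v}.  \label{W}
\end{equation}
The topology enters only through $W$, and the radial geometry only through $b$
and $\mathcal{K}_{\sigma }$. The two forms in (\ref{W}) show that $W$ decays
exponentially both as $v\rightarrow 0$ and as $v\rightarrow \infty $. The sum
over $n$ converges absolutely by (\ref{Ylarge}).

Equivalently, $Y$ is the diagonal of the kernel of $J(H_{\sigma })$, where
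\begin{equation}
J(\lambda )=\int_{0}^{\infty }dv\,W(v)e^{-\lambda v}=2eL_{l}\left( \frac{
\lambda }{2\pi }\right) ^{\frac{D-1}{2}}\sum_{\mathbf{n}_{q}\neq 0}n_{l}\sin (
\mathbf{n}_{q}\cdot \boldsymbol{\alpha })f_{\frac{D-1}{2}}(\sqrt{\lambda }\,|
\mathbf{L}_{\mathbf{n}}|)  \label{J}
\end{equation}
and $f_{\nu }(z)=z^{-\nu }K_{\nu }(z)$, with $K_{\nu }$ the Macdonald function.

As a check, take Rindler spacetime, where $\mathcal{K}_{\sigma }(v;\eta ,\eta
)=(2v)^{-1}e^{-m^{2}v-z}I_{\sigma }(z)$ with $z=y^{2}/2v$. For $s=1$ the
identity $\sum_{n}I_{|n|}(z)=e^{z}$ gives the Minkowskian current of
\cite{Beze13},
\begin{equation}
j_{\mathrm{M}}(m)=\int_{0}^{\infty }\frac{dv}{4\pi v}W(v)e^{-m^{2}v}.
\label{jM}
\end{equation}
For $s=0$, Schl\"{a}fli's integral \cite{Wats66} gives $\int_{0}^{\infty
}I_{\sigma }(z)d\sigma =\frac{1}{2}e^{z}-\int_{0}^{\infty }dw\,e^{-z\cosh
w}/(w^{2}+\pi ^{2})$, and
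\begin{equation}
j_{0}=j_{\mathrm{M}}(m)-\frac{2eL_{l}m^{D+1}}{(2\pi )^{\frac{D+1}{2}}}\sum_{
\mathbf{n}_{q}}n_{l}\sin (\mathbf{n}_{q}\cdot \boldsymbol{\alpha }
)\int_{0}^{\infty }dx\,\frac{f_{\frac{D+1}{2}}\big(m\sqrt{4y^{2}\cosh ^{2}x+
\mathbf{L}_{\mathbf{n}}^{2}}\big)}{x^{2}+\pi ^{2}/4}.  \label{jFR}
\end{equation}
This is the main formula of \cite{Kota22}.

\subsection{Sign and monotonicity}

\label{sec:Sign}

Both factors in the integrand of (\ref{jgen}) have a definite sign. For the
first we use Jacobi's product formula
\begin{equation}
\vartheta _{i}\equiv \sum_{n=-\infty }^{\infty }z_{i}^{n^{2}}\cos n\alpha
_{i}=\prod_{n=1}^{\infty }(1-z_{i}^{2n})(1+2z_{i}^{2n-1}\cos \alpha
_{i}+z_{i}^{4n-2}),\qquad z_{i}=e^{-L_{i}^{2}/4v}.
\end{equation}
Each factor is a positive, increasing, linear function of $\cos \alpha _{i}$.
Therefore
\begin{equation}
\frac{W(v)}{e\sin \alpha _{l}}=\frac{L_{l}}{v(4\pi v)^{(D-1)/2}}\frac{
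\partial \vartheta _{l}}{\partial \cos \alpha _{l}}\prod_{i\neq l}\vartheta
_{i}  \label{Wpos}
\end{equation}
is positive and increases with every $\cos \alpha _{i}$.

For the second factor, multiplication by $\sqrt{h/\kappa }$ maps $\mathcal{H}$
onto $L^{2}(dy)$ and $H_{\sigma }$ to $-\partial _{y}^{2}+Q_{\sigma }$, with
\begin{equation}
Q_{\sigma }=\frac{\sigma ^{2}\kappa ^{2}}{h^{2}}+U+\frac{h^{\prime \prime }}{
2h}-\frac{h^{\prime 2}}{4h^{2}}.  \label{Q}
\end{equation}
The Feynman-Kac formula \cite{Simo79} on compact intervals, followed by
monotone convergence, gives
\begin{equation}
\mathcal{K}_{\sigma }(v;\eta ,\eta )=\frac{\kappa }{h(y)\sqrt{4\pi v}}\,
\mathbb{E}\exp \Big[-\int_{0}^{v}dv^{\prime }\,Q_{\sigma }(y(v^{\prime }))
\Big].  \label{FK}
\end{equation}
The average is over Brownian loops of duration $v$ based at $y$, with zero
weight for loops that leave $(0,y_{\infty })$. Thus $\mathcal{K}_{\sigma }$ is
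positive and decreases with $m^{2}$.

The frequency enters (\ref{FK}) only through the factor $e^{-\sigma ^{2}w}$,
where $w=\int_{0}^{v}dv^{\prime }/P>0$. Consequently $j_{T}/(e\sin \alpha
_{l})$ is a superposition, with positive weights independent of $s$, of the
functions
\begin{equation}
\Theta (s,w)=\frac{s}{2\pi }\sum_{n}e^{-n^{2}s^{2}w}=\frac{1}{\sqrt{4\pi w}}
\sum_{n}e^{-\pi ^{2}n^{2}/(s^{2}w)}.
\end{equation}
By the second form $\Theta $ increases strictly with $s$, and by the first
$\Theta /s$ decreases strictly. Every term of the first series is convex in $s$
for $s^{2}w\geq 3/2$, and every term of the second for $s^{2}w\leq 2\pi ^{2}/3$.
These ranges overlap, so $\Theta $ is convex.

We conclude that, at every point outside the horizon,
\begin{equation}
\mathcal{I}_{T}\equiv \frac{j_{T}}{e\sin \alpha _{l}}>0.  \label{sign}
\end{equation}
The quantity $\mathcal{I}_{T}$ decreases with the mass, increases with each
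$\cos \alpha _{i}$, and is a strictly increasing convex function of $T$, while
$\mathcal{I}_{T}/T$ is strictly decreasing. In particular, the current never
reverses direction as a function of the distance from the horizon, and the
Boulware current is everywhere weaker than the Hartle-Hawking current.

\subsection{Asymptotic analysis near the horizon}

\label{sec:Hor}

In Appendix \ref{sec:AppA} we prove that the limit
\begin{equation}
j_{H}=\frac{1}{2\pi }\lim_{\eta \rightarrow \infty }Y(0,\eta )  \label{jH}
\end{equation}
exists and is nonzero, and that for $\eta \geq 1$
\begin{align}
Y(\sigma ,\eta )& =e^{-2\sigma \eta }\left[ 2\pi j_{H}+O(\sigma +\eta
e^{-\eta /2})\right] , & & 0\leq \sigma \leq 1/2,  \label{Ysmall} \\
Y(\sigma ,\eta )& =O(\sigma ^{-2}e^{-\eta }), & & \sigma \geq 1/2.
\label{Ylarge}
\end{align}
The implied constants do not depend on $\sigma $ or $\eta $. The factor
$e^{-2\sigma \eta }$ is the characteristic function of a Cauchy distribution,
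as in Spitzer's law for the winding of planar Brownian motion \cite{Spit58}.
Here the winding is around the Euclidean horizon.

We insert these estimates in (\ref{jgen}) and use
\begin{equation}
s\sum_{n}e^{-2\sigma _{n}\eta }=s\coth (s\eta )\leq s+\frac{1}{\eta },\qquad
s\sum_{n}\sigma _{n}e^{-2\sigma _{n}\eta }=\frac{s^{2}}{2\sinh ^{2}(s\eta )}.
\end{equation}
The terms with $\sigma _{n}>1/2$ contribute $O((1+s)e^{-\eta })$ to the first
of these sums. They contribute $O(e^{-\eta })$ to the current, because
$s\sum_{\sigma _{n}>1/2}\sigma _{n}^{-2}\leq 8$. Since $b=1+O(e^{-2\eta })$,
we obtain
\begin{equation}
j_{T}=j_{H}\,s\coth (s\eta )+O\left( \frac{s^{2}}{\sinh ^{2}(s\eta )}\right)
+O\left( (1+s)\eta e^{-\eta /2}\right) ,  \label{law0}
\end{equation}
with constants independent of $s$. Finally, $s\coth (s\eta )\geq \max
(s,1/\eta )$ and $2s/\sinh (2s\eta )\leq 1/\eta $, so that
\begin{equation}
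j_{T}=j_{H}\,\frac{T}{T_{H}}\coth \left( \frac{T}{T_{H}}\eta \right) \left[
1+O(1/\eta )\right] ,\qquad \eta \rightarrow \infty ,  \label{law}
\end{equation}
uniformly in $T\geq 0$. A bounded shift of $\eta $ changes only the error
term, so in (\ref{law}) one may put $\eta =\ln (y_{1}/y)$.

Taking $T=T_{H}$ identifies $j_{H}$ as the Hartle-Hawking current on the
horizon. To leading order, the dimension, mass, phases and exterior geometry
enter only through this number. The two limiting forms of (\ref{law}) are
\begin{equation}
\lim_{y\rightarrow 0}j_{T}=\frac{T}{T_{H}}j_{H},\qquad j_{0}=\frac{j_{H}}{\ln
(y_{1}/y)}+O\left( \frac{1}{\ln ^{2}(y_{1}/y)}\right) .  \label{limits}
\end{equation}
The vacuum current therefore vanishes on every horizon of our class, but only
as an inverse logarithm. For $T\ll T_{H}$ the crossover between the two forms
occurs at $\ln (y_{1}/y)\sim T_{H}/T$. In Rindler spacetime $j_{H}=j_{\mathrm{M}
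}(m)$.

\subsection{Exact currents around cylindrical black holes}

\label{sec:BH}

The static uncharged cylindrical black hole, with AdS radius $a$ and horizon
radius $r_{H}$, has the metric \cite{Lemo95,Awad03}
\begin{equation}
ds^{2}=\frac{r^{2}}{a^{2}}A\,dt^{2}-\frac{a^{2}dr^{2}}{r^{2}A}-\frac{r^{2}}{
r_{H}^{2}}\sum_{i=2}^{D}(dx^{i})^{2},\qquad A=1-u^{D},\quad u=\frac{r_{H}}{r},
\label{dsbh}
\end{equation}
with $L_{i}=2\pi r_{H}$ and $R=-D(D+1)/a^{2}$. This is (\ref{ds2}) with
\begin{equation}
b=\frac{1}{u},\qquad h=\frac{r_{H}}{a}\sqrt{A},\qquad y=a\int_{u}^{1}\frac{
du^{\prime }}{\sqrt{A(u^{\prime })}},\qquad \kappa =\frac{Dr_{H}}{2a^{2}}.
\label{bhdata}
\end{equation}
Assumptions (i) and (ii) hold, and near the horizon $\eta =\frac{1}{2}\ln
[r_{H}/(r-r_{H})]+O(1)$. From (\ref{etaPU}),
\begin{equation}
a^{2}U=\frac{\nu ^{2}-1/4}{u^{2}}+\frac{(D-1)^{2}}{4}u^{D-2},\qquad \nu =\sqrt{
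D^{2}/4-D(D+1)\zeta +m^{2}a^{2}}.  \label{Ubh}
\end{equation}
We assume $\nu >0$.

In terms of $u$ one has $P^{-1}\partial _{\eta }^{2}=a^{-2}\partial
_{u}A\partial _{u}$ and $P\,d\eta =(2a^{2}/D)du$. The substitution $\psi =\sqrt{
D/2a^{2}}\,u^{\nu +1/2}Z$ turns $H_{\sigma }\psi =(\mu /a)^{2}\psi $ into
\begin{equation}
\mathcal{L}_{\sigma }Z\equiv -\frac{\partial _{u}(u^{2\nu +1}A\,\partial
_{u}Z)}{u^{2\nu +1}}+\left[ \left( \nu +\frac{D}{2}\right) ^{2}u^{D-2}+\frac{
D^{2}\sigma ^{2}}{4A}\right] Z=\mu ^{2}Z,  \label{SL}
\end{equation}
where $Z$ is bounded on $(0,1)$ and $\int_{0}^{1}u^{2\nu +1}Z^{2}du=1$. The
operator $\mathcal{L}_{\sigma }$ is positive, which verifies (iii), and it
does not contain $r_{H}$. In Appendix \ref{sec:AppB} we show that its spectrum
is discrete. The eigenvalues $\mu _{\sigma N}^{2}$, $N=0,1,\ldots $, and in
particular the lowest one, $\mu _{0}^{2}\equiv \mu _{00}^{2}$, satisfy
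\begin{gather}
\mu _{\sigma N}^{2}\geq D^{2}\sigma ^{2}/4+\max \left\{ \mu _{0}^{2},\,4N(N+\nu
+1)\right\} ,  \label{mub} \\
\nu ^{2}+\min \{2\nu ,D^{2}/4\}\leq \mu _{0}^{2}\leq (\nu +1)(\nu +D/2).
\label{mu0}
\end{gather}

Expanding $J(H_{\sigma })$ in the eigenfunctions $Z_{\sigma N}$, we get the
current at any radius and temperature:
\begin{equation}
j_{T}(r)=\frac{Ds}{4\pi a^{2}}\,u^{D+2\nu +1}\sum_{n=-\infty }^{\infty
}\sum_{N=0}^{\infty }Z_{\sigma _{n}N}^{2}(u)\,J(\mu _{\sigma
_{n}N}^{2}/a^{2}).  \label{jbh}
\end{equation}
No subtraction is needed in this formula. All its terms have the sign of
$e\sin \alpha _{l}$, so each partial sum bounds the magnitude of the current
from below. For $\mu r_{H}/a\rightarrow \infty $ the terms with $n_{l}=\pm 1$
and all other $n_{i}=0$ dominate in (\ref{J}), and
\begin{equation}
J(\mu ^{2}/a^{2})\simeq 2e\sin \alpha _{l}\left( \frac{\mu }{4\pi ^{2}ar_{H}}
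\right) ^{D/2-1}e^{-2\pi \mu r_{H}/a}.  \label{Jlarge}
\end{equation}
The values of the eigenfunctions grow at most as a power of $\mu $ (Appendix
\ref{sec:AppB}). By (\ref{mub}), the series (\ref{jbh}) therefore converges
exponentially in both $\sigma _{n}$ and $N$.

Near the horizon the current is given by (\ref{law}), with
\begin{equation}
j_{H}=\frac{D}{4\pi a^{2}}\sum_{N=0}^{\infty }Z_{0N}^{2}(1)\,J(\mu
_{0N}^{2}/a^{2}).  \label{jHbh}
\end{equation}
At large distances the uniform bounds (\ref{Zb}) allow us to expand term by
term:
\begin{equation}
j_{T}=B_{T}\,u^{D+2\nu +1}\left[ 1+O(u^{2})\right] ,\qquad B_{T}=\frac{Ds}{
4\pi a^{2}}\sum_{n,N}Z_{\sigma _{n}N}^{2}(0)\,J(\mu _{\sigma
_{n}N}^{2}/a^{2}).  \label{far}
\end{equation}

For $D=2$ the problem (\ref{SL}) is solved by Jacobi polynomials:
\begin{align}
\mu _{\sigma N}& =2N+\sigma +\nu +1,  \notag \\
Z_{\sigma N}^{2}& =\frac{2(2N+\sigma +\nu +1)N!\,\Gamma (N+\sigma +\nu +1)}{
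\Gamma (N+\nu +1)\Gamma (N+\sigma +1)}(1-u^{2})^{\sigma }\left[ P_{N}^{(\nu
,\sigma )}(1-2u^{2})\right] ^{2}.  \label{Jac}
\end{align}
In this case $J(\lambda )=e\sin \alpha /[\cosh (L\sqrt{\lambda })-\cos \alpha ]$,
and
\begin{equation}
j_{H}=\frac{e\sin \alpha }{\pi a^{2}}\sum_{N=0}^{\infty }\frac{2N+\nu +1}{
\cosh [2\pi (2N+\nu +1)r_{H}/a]-\cos \alpha }.  \label{jBTZ}
\end{equation}
The method of images \cite{Lifs94,Shir94} provides an independent check. It
gives $j_{H}=-4e\sum_{n\geq 1}\sin (n\alpha )\,g^{\prime }(nL)$, where
$g(X)=e^{-\nu X/a}/[4\pi a\sinh (X/a)]$ is the Euclidean AdS$_{3}$ propagator
at geodesic distance $X$. Writing $g=(2\pi a)^{-1}\sum_{N}e^{-(2N+\nu +1)X/a}$
and summing over $n$ reproduces (\ref{jBTZ}).

There is also an explicit example in every dimension. The metric (\ref{dsbh})
with $A=1-u^{2}$ is a special member of the family of black holes supported by
axion fields \cite{Bard12,Andr14}. It has $\kappa =r_{H}/a^{2}$ and
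$a^{2}R=-D(D+1)+(D-1)(D-2)u^{2}$. By (\ref{etaPU}), $H_{\sigma }$ then differs
only by a constant from the $D=2$ operator with the same $\nu $. The current
is given by (\ref{jbh}) with the prefactor $Ds/4\pi a^{2}$ replaced by $s/2\pi
a^{2}$, with the functions $Z_{\sigma N}$ of (\ref{Jac}), and with
\begin{equation}
\mu _{\sigma N}^{2}=(2N+\sigma +\nu +1)^{2}+(D-2)\left[ (D-1)\zeta -(D-2)/4
\right] .
\end{equation}
The stability condition $\mu _{00}^{2}\geq 0$ holds for both minimal and
conformal coupling.

\subsection{Comparison with the Rindler and AdS approximations}

We return to the metric (\ref{dsbh}) with $A=1-u^{D}$. The law (\ref{law})
applies both to the black hole and to Rindler spacetime with $L_{i}=2\pi r_{H}$.
For any common value of $s$, including the vacuum case of \cite{Kota22}, it
gives
\begin{equation}
\lim_{r\rightarrow r_{H}}\frac{j_{T}}{j_{T}^{\mathrm{Rindler}}}=\frac{j_{H}}{
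j_{\mathrm{M}}(m)}.  \label{ratio}
\end{equation}
The Rindler approximation is thus asymptotically exact at the horizon only if
this ratio equals one. We bound the ratio for arbitrary $r_{H}/a$ and then
evaluate it for large and small black holes.

From (\ref{bhdata}), $h^{\prime }(y)=\kappa u^{D-1}$ is positive and
decreasing in $y$. Hence $yh^{\prime }\leq h\leq \kappa y$. Let $\nu ^{2}\geq
D/4$ and put $m_{\ast }^{2}=(\nu ^{2}-D/4)/a^{2}$. Then (\ref{Q}) and
(\ref{Ubh}) give
\begin{equation}
Q_{\sigma }=\frac{\sigma ^{2}\kappa ^{2}}{h^{2}}-\frac{h^{\prime 2}}{4h^{2}}+
\frac{1}{a^{2}}\left[ \frac{\nu ^{2}-1/4}{u^{2}}-\frac{D-1}{4}u^{D-2}\right]
\geq \frac{\sigma ^{2}-1/4}{y^{2}}+m_{\ast }^{2}.
\end{equation}
The right-hand side is the Rindler potential for the mass $m_{\ast }$. In
(\ref{FK}), lowering the potential and enlarging the interval to $(0,\infty )$
both increase the average. The ratio of the prefactors in the two currents is
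$u^{D}\kappa y/h\leq u$. So in the whole exterior, and for equal values of $s$,
\begin{equation}
0<\mathcal{I}_{T}(r)\leq \frac{r_{H}}{r}\,\mathcal{I}_{T}^{\mathrm{Rindler}
}(y;m_{\ast }).  \label{upper}
\end{equation}
For $\zeta <(D-1)/[4(D+1)]$, which includes minimal coupling, one has $m_{\ast
}>m$. By (\ref{jM}) and (\ref{Wpos}), $|j_{\mathrm{M}}|$ decreases strictly
with the mass. In this range of $\zeta $ we conclude that
\begin{equation}
0<\frac{j_{H}}{j_{\mathrm{M}}(m)}\leq \frac{j_{\mathrm{M}}(m_{\ast })}{j_{
\mathrm{M}}(m)}<1  \label{strict}
\end{equation}
for every dimension, mass, horizon radius and choice of phases.

Next let $r_{H}/a\rightarrow \infty $ with $a$, $\nu $, the phases and $s>0$
fixed. The lowest eigenvalue of (\ref{SL}) is simple, and $Z_{00}$ is nonzero
at both endpoints. By (\ref{mub}) and (\ref{Jlarge}) this mode dominates the
series:
\begin{equation}
j_{H}\simeq \frac{eD\sin \alpha _{l}}{2\pi a^{2}}Z_{00}^{2}(1)\left( \frac{\mu
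_{0}}{4\pi ^{2}ar_{H}}\right) ^{D/2-1}e^{-2\pi \mu _{0}r_{H}/a},\qquad
B_{T}\simeq s\,\frac{Z_{00}^{2}(0)}{Z_{00}^{2}(1)}\,j_{H}.  \label{large}
\end{equation}
For the vacuum, monotonicity in $T$ gives $|B_{0}|\leq |B_{T_{H}}|$.

In the same limit $j_{\mathrm{M}}(m)$ behaves as a power of $r_{H}$ times
$e^{-2\pi mr_{H}}$. The ratio (\ref{ratio}) is therefore a power of $r_{H}/a$
times $\exp [-2\pi (\mu _{0}-ma)r_{H}/a]$. For $\zeta \leq D/[4(D+1)]$, which
includes minimal and conformal coupling, (\ref{mu0}) gives $\mu _{0}>\nu \geq
ma$, and the ratio is exponentially small. This is so even for a massless
field, where the Rindler formula predicts a power law.

At large distances, the AdS approximation \cite{Kota22,Beze15} gives a
physical component proportional to $r^{-D-2\nu -1}$, with a coefficient
independent of $r_{H}$. The exponent agrees with (\ref{far}). The exact
coefficient, however, is $r_{H}^{D+2\nu +1}B_{T}$, and by (\ref{large}) it
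tends to zero exponentially for large black holes.

Finally let $r_{H}/a\rightarrow 0$ with $a$, $\nu $ and the phases fixed. The
horizon value of $\mathcal{K}_{0}/2\pi $ is the heat kernel of $-\nabla ^{2}+U$
at the center of the smooth surface $dy^{2}+P\,d\theta ^{2}$, $0\leq \theta
<2\pi $. The scalar curvature at that point is $-2h^{\prime \prime
}/h=D(D-1)/a^{2}$. The standard short-time expansion \cite{Vass03} gives
\begin{equation}
\frac{\mathcal{K}_{0}}{2\pi }\Big|_{y=0}=\frac{1-m_{H}^{2}v+O(v^{2})}{4\pi v}
,\qquad m_{H}^{2}=U|_{y=0}-\frac{D(D-1)}{6a^{2}}=\frac{1}{a^{2}}\left[ \nu
^{2}+\frac{D(D-4)}{12}\right] .
\end{equation}
The kernel is bounded for $v\geq a^{2}$. Moreover, $r_{H}^{D}W(v)$ depends only
on $v/r_{H}^{2}$ and decays exponentially at both ends. The expansion can thus
be integrated term by term, and
\begin{equation}
j_{H}=j_{\mathrm{M}}(m_{H})\left[ 1+O(r_{H}^{4}/a^{4})\right] ,  \label{small}
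\end{equation}
where $j_{\mathrm{M}}(m_{H})$ is defined by (\ref{jM}) also if $m_{H}^{2}<0$.
The ratio (\ref{ratio}) is then $1+O(r_{H}^{2}/a^{2})$. The near-horizon
amplitude of \cite{Kota22} is recovered for small black holes, and the
replacement $m\rightarrow m_{H}$ supplies its first correction.

\section{Conclusion}

\label{sec:Conc}

We have obtained the flux-induced current of a scalar field at any temperature
in the static backgrounds (\ref{ds2}), under assumptions (i)--(iii). The
representation (\ref{jgen}) separates the topology from the radial geometry
and contains the FR current of \cite{Kota22} as a special case. The current
has the sign of $e\sin \alpha _{l}$ everywhere, and its magnitude grows with
the temperature. Near the horizon it follows the law (\ref{law}), in which the
only model-dependent quantity is the Hartle-Hawking value $j_{H}$. The horizon
current is exactly linear in $T$, and the vacuum current vanishes as an
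inverse logarithm.

The number $j_{H}$ depends on the geometry away from the horizon. For
cylindrical black holes it is given by (\ref{jHbh}), and the current at any
radius by (\ref{jbh}). The Rindler formula has the correct amplitude in the
limit $r_{H}\ll a$. For $\nu ^{2}\geq D/4$ it also provides, with a shifted
mass, the upper bound (\ref{upper}) in the whole exterior. For $r_{H}\gg a$
both the near-horizon and large-distance amplitudes are suppressed by $e^{-2\pi
\mu _{0}r_{H}/a}$, with $\mu _{0}$ in the range (\ref{mu0}). Neither local
approximation reproduces this factor.

For the metric (\ref{dsbh}) with $D\geq 3$ we have bounded the eigenvalues of
(\ref{SL}) but have not found them in closed form. The field has been treated
as a test field, although for $T\neq T_{H}$ its back-reaction becomes
important close to the horizon \cite{Akhm21}. Rotating and extremal black
holes lie outside our assumptions.

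\appendix

\section{Proof of the near-horizon estimates}

\label{sec:AppA}

Fix $c>0$ and let $R_{\sigma }=(H_{\sigma }+c)^{-1}$, so that $\Vert R_{\sigma
}\Vert \leq 1/c$. Norms and scalar products refer to $\mathcal{H}$, and all
functions may be taken real. Constants $C$ are independent of $\sigma $, $\eta $
and the unit vectors used below. Define $\gamma _{\sigma \eta }\in \mathcal{H}$
by $(R_{\sigma }\Psi )(\eta )=\langle \gamma _{\sigma \eta },\Psi \rangle $.
With $F(z)=z^{-2}J(1/z-c)$ we have $J(H_{\sigma })=R_{\sigma }F(R_{\sigma
})R_{\sigma }$, and hence
\begin{equation}
Y(\sigma ,\eta )=\langle \gamma _{\sigma \eta },F(R_{\sigma })\gamma _{\sigma
\eta }\rangle .  \label{YF}
\end{equation}

By the decay of $W$, the function $J(\lambda )$ is smooth in a neighborhood of
$[0,\infty )$, and all its derivatives decrease faster than any power at
infinity. So $F$ extends from $(0,1/c]$ to a smooth function of compact
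support, $F(z)=\int d\tau \,\hat{F}(\tau )e^{i\tau z}$. Duhamel's formula gives
$\Vert e^{i\tau R_{\sigma }}-e^{i\tau R_{0}}\Vert \leq |\tau |\Vert R_{\sigma
}-R_{0}\Vert $, and therefore
\begin{equation}
\Vert F(R_{\sigma })\Vert \leq C,\qquad \Vert F(R_{\sigma })-F(R_{0})\Vert
\leq C\Vert R_{\sigma }-R_{0}\Vert .  \label{Lip}
\end{equation}
It remains to estimate $\gamma _{\sigma \eta }$ and $R_{\sigma }-R_{0}$.

Let $\Vert \Psi \Vert =1$ and $\chi _{\sigma }=R_{\sigma }\Psi $. Then
\begin{equation}
(-\partial _{\eta }^{2}+\sigma ^{2})\chi _{\sigma }=PS_{\sigma },\qquad
S_{\sigma }=\Psi -(c+U)\chi _{\sigma },  \label{chieq}
\end{equation}
and $\int_{0}^{\infty }PS_{\sigma }^{2}d\eta \leq C$ by (\ref{PUb}). The
Sobolev inequality
\begin{equation}
|\chi (0)|^{2}\leq C\int_{0}^{1}d\eta \left[ \chi ^{2}+(\partial _{\eta
}^{2}\chi )^{2}\right]  \label{Sob}
\end{equation}
gives $|\chi _{\sigma }(0)|\leq C(1+\sigma ^{2})$. For $\eta \geq 0$, the
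solution of (\ref{chieq}) that is bounded at the horizon obeys
\begin{equation}
\chi _{\sigma }(\eta )=\chi _{\sigma }(0)e^{-\sigma \eta }+\int_{0}^{\infty
}d\eta ^{\prime }\,\mathcal{D}_{\sigma }(\eta ,\eta ^{\prime })P(\eta
^{\prime })S_{\sigma }(\eta ^{\prime }),\qquad \mathcal{D}_{\sigma
}=e^{-\sigma \eta _{>}}\frac{\sinh \sigma \eta _{<}}{\sigma }.  \label{rep}
\end{equation}
Here $\eta _{>}$ and $\eta _{<}$ are the larger and the smaller of $\eta ,\eta
^{\prime }$, and $\mathcal{D}_{0}=\eta _{<}$.

Consider first $\sigma \geq 1/2$. Then $\mathcal{D}_{\sigma }\leq e^{(\eta
^{\prime }-\eta )/2}/2\sigma $. By (\ref{PUb}) and the Cauchy-Schwarz
inequality, the integral in (\ref{rep}) is at most $C\sigma ^{-1}e^{-\eta /2}$
in magnitude. The first term obeys the same bound for $\eta \geq \eta _{0}$,
with any fixed $\eta _{0}>0$. Thus $\Vert \gamma _{\sigma \eta }\Vert \leq
C\sigma ^{-1}e^{-\eta /2}$, and (\ref{YF}) gives (\ref{Ylarge}). Since $y_{1}$
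and $\eta _{0}$ are arbitrary, this also proves that (\ref{jgen}) converges at
every exterior point.

Now let $0\leq \sigma \leq 1/2$ and put $E_{\sigma }(\eta ^{\prime })=\sigma
^{-1}\sinh \sigma \eta ^{\prime }\leq \eta ^{\prime }e^{\eta ^{\prime }/2}$.
One has $0\leq e^{\sigma \eta }\mathcal{D}_{\sigma }\leq E_{\sigma }(\eta
^{\prime })$, with equality on the right for $\eta ^{\prime }\leq \eta $.
Applying the Cauchy-Schwarz inequality to the region $\eta ^{\prime }>\eta $,
we get
\begin{equation}
\left\vert e^{\sigma \eta }\chi _{\sigma }(\eta )-\Lambda _{\sigma
}\right\vert \leq C(1+\eta )e^{-\eta /2},\qquad \Lambda _{\sigma }=\chi
_{\sigma }(0)+\int_{0}^{\infty }d\eta ^{\prime }E_{\sigma }PS_{\sigma },
\label{Lam}
\end{equation}
with $|\Lambda _{\sigma }|\leq C$. In particular, $|\chi _{\sigma }(\eta
)|\leq Ce^{-\sigma \eta }$ for $\eta \geq 0$.

Take a second unit vector $\tilde{\Psi}$ and let $\tilde{\chi}_{0}=R_{0}\tilde{
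\Psi}$. For $\sigma >0$, Green's identity gives
\begin{equation}
\langle \tilde{\Psi},(R_{0}-R_{\sigma })\Psi \rangle =\sigma ^{2}\int d\eta \,
\tilde{\chi}_{0}\chi _{\sigma }.
\end{equation}
There is no boundary term at the horizon, because by (\ref{rep}) $\chi
_{\sigma }$ and its derivative tend to zero, while $\tilde{\chi}_{0}$ and its
derivative stay bounded. There is none at the outer end, because $H_{\sigma
}-H_{0}=\sigma ^{2}/P$ is bounded there and the two operators have the same
boundary condition. The region $\eta >0$ contributes at most $C/\sigma $ to
the integral. The region $\eta <0$ contributes at most $C$, by the last bound
in (\ref{PUb}). Hence
\begin{equation}
\Vert R_{\sigma }-R_{0}\Vert \leq C\sigma .  \label{Rdiff}
\end{equation}

It follows that $\int_{0}^{\infty }P(S_{\sigma }-S_{0})^{2}d\eta \leq C\sigma
^{2}$. Applying (\ref{Sob}) to $\chi _{\sigma }-\chi _{0}$ gives $|\chi
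_{\sigma }(0)-\chi _{0}(0)|\leq C\sigma $. In addition, $|E_{\sigma
}-E_{0}|\leq \sigma ^{2}\eta ^{\prime 3}e^{\eta ^{\prime }/2}$. Together these
yield $|\Lambda _{\sigma }-\Lambda _{0}|\leq C\sigma $. The quantity $\Lambda
_{0}$ is a bounded linear functional of $\Psi $, so $\Lambda _{0}=\langle
\gamma _{H},\Psi \rangle $ for some $\gamma _{H}\in \mathcal{H}$. Taking the
supremum over $\Psi $ in (\ref{Lam}), we find
\begin{equation}
\Vert e^{\sigma \eta }\gamma _{\sigma \eta }-\gamma _{H}\Vert \leq C(\sigma
+\eta e^{-\eta /2}),\qquad \eta \geq 1.  \label{gam}
\end{equation}
Substitution of (\ref{Lip}), (\ref{Rdiff}) and (\ref{gam}) into (\ref{YF})
proves (\ref{Ysmall}), with
\begin{equation}
2\pi j_{H}=\langle \gamma _{H},F(R_{0})\gamma _{H}\rangle .  \label{jHF}
\end{equation}

To see that $j_{H}\neq 0$, choose a smooth $\chi $ equal to $0$ for $\eta <0$
and to $1$ for $\eta >1$. For $\Psi =(H_{0}+c)\chi \in \mathcal{H}$ one has
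$\langle \gamma _{H},\Psi \rangle =1$, so $\gamma _{H}\neq 0$. By
(\ref{Wpos}), $F/(e\sin \alpha _{l})$ is strictly positive on $(0,1/c]$, and
$R_{0}$ is injective. Therefore $j_{H}/(e\sin \alpha _{l})>0$.

\section{Radial spectrum for cylindrical black holes}

\label{sec:AppB}

Since $A\leq 1$, we have $\mathcal{L}_{\sigma }\geq \mathcal{L}_{0}+D^{2}\sigma
^{2}/4$ in the sense of quadratic forms. Since $A\geq 1-u^{2}$, the form of
$\mathcal{L}_{0}$ is bounded below by $\int_{0}^{1}u^{2\nu
+1}(1-u^{2})(\partial _{u}Z)^{2}du$. The operator of this last form has the
complete set of eigenfunctions $P_{N}^{(\nu ,0)}(1-2u^{2})$, with eigenvalues
$4N(N+\nu +1)$. The min-max principle then gives the discreteness of the
spectrum and the bound (\ref{mub}).

The upper bound in (\ref{mu0}) is the Rayleigh quotient of $Z=1$. For the
lower bound take $Z_{\ast }=e^{-\nu u^{2}/2}$. Direct differentiation gives
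\begin{align}
\frac{\mathcal{L}_{0}Z_{\ast }}{Z_{\ast }}& =\left( 2\nu ^{2}+2\nu -\nu
^{2}u^{2}\right) A-\nu Du^{D}+(\nu +D/2)^{2}u^{D-2}  \notag \\
& \geq (\nu ^{2}+2\nu )A+(\nu ^{2}+D^{2}/4)(1-A).
\end{align}
For $Z$ of compact support, integration by parts gives
\begin{equation}
\int_{0}^{1}du\,u^{2\nu +1}Z\mathcal{L}_{0}Z=\int_{0}^{1}du\,u^{2\nu +1}\left\{
AZ_{\ast }^{2}\left[ \partial _{u}(Z/Z_{\ast })\right] ^{2}+\frac{\mathcal{L}
_{0}Z_{\ast }}{Z_{\ast }}Z^{2}\right\} ,
\end{equation}
and the lower bound follows.

We turn to the eigenfunctions. For $\sigma =0$ the Frobenius exponents of
(\ref{SL}) are $(0,-2\nu )$ at $u=0$ and $(0,0)$ at $u=1$. A nontrivial bounded
solution is therefore nonzero at both endpoints. A normalized eigenfunction of
$H_{\sigma }$ obeys $\psi (\eta )=(\mu ^{2}/a^{2}+c)\langle \gamma _{\sigma
\eta },\psi \rangle $. By the bounds of Appendix \ref{sec:AppA}, this gives
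$|Z_{\sigma N}(u)|\leq C(u)\mu _{\sigma N}^{2}$ for each $0<u\leq 1$. For
$\sigma =0$ and $\eta \rightarrow \infty $, the same identity turns
(\ref{jHF}) into (\ref{jHbh}).

For a bound that is uniform near $u=0$, let $\bar{Z}$ be the maximum of $|Z|$
on $[0,1/2]$. By (\ref{mub}), the potential in (\ref{SL}) is at most $C\mu ^{2}$
on this interval. Integrating (\ref{SL}) from $u=0$ gives $|\partial
_{u}Z|\leq C\mu ^{2}u\bar{Z}$. Hence $|Z|\geq \bar{Z}/2$ on a subinterval of
length at least $1/(C\mu ^{2})$, and the normalization implies $\bar{Z}^{2}\leq
C\mu ^{4\nu +4}$. Consequently, for $0\leq u\leq 1/2$,
\begin{equation}
Z^{2}(u)\leq C\mu ^{4\nu +4},\qquad |Z^{2}(u)-Z^{2}(0)|\leq C\mu ^{4\nu
+6}u^{2},  \label{Zb}
\end{equation}
where $C$ depends only on $D$ and $\nu $.

\end{document}
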